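\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[fleqn]{amsmath}
\newcommand{\acp}{a_{CP}^{\mathrm{dir}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal bounds on SU(3)$_F$ breaking and penguins\\ in nonleptonic charm decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive in closed form how much SU(3)$_F$ breaking, and how large a penguin, the $D\to PP$ data require, without truncating the SU(3)$_F$ expansion. Purely linear breaking needs $(47.1\pm1.6)\%$ in the amplitudes, so the nominal $30\%$ is excluded. Second-order terms of $3.7\%$ reduce the requirement to $28.8\%$. Both minima are attained by explicit solutions for all branching ratios. We then determine the exact allowed region of the CP asymmetries of $D^0\to K^+K^-$, $\pi^+\pi^-$ and $\pi^0\pi^0$ for bounded breaking, with arbitrary penguin size and strong phase. For $30\%$ breaking the present central values imply a penguin over tree ratio of at least $6.7$, and they forbid $-0.10\%<\acp(D^0\to\pi^0\pi^0)<0.40\%$. This window is a $1.8\sigma$ effect at present. A ratio of $0.1$ is rejected at $4.5\sigma$, compared with $3.7\sigma$ from isospin alone.
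\end{abstract}

\section{Introduction}

LHCb established CP violation in charm in 2019, with $\Delta A_{CP}=(-15.4\pm2.9)\cdot10^{-4}$ \cite{LHCb19}. The two contributing asymmetries have since been separated \cite{LHCb22},
\begin{align}
\acp(D^0\to K^+K^-)&=(7.7\pm5.7)\cdot10^{-4}\,, &
\acp(D^0\to\pi^+\pi^-)&=(23.2\pm6.1)\cdot10^{-4}\,, \label{eq:data}
\end{align}
with a correlation of $0.88$. Their sum vanishes in the $U$-spin limit, but is measured $2.7\sigma$ away from zero. These results have prompted both Standard Model (SM) calculations, \emph{e.g.}, \cite{PSV,MP}, and new physics explanations, \emph{e.g.}, \cite{Bause,Sinha}.

Flavor symmetry offers a way to judge the data without a hadronic model. Hiller, Jung and Schacht \cite{HJS12,HJS13} fitted all $D\to PP$ decays to kaons and pions with linear SU(3)$_F$ breaking. They found that about $30\%$ breaking suffices and that the penguins are enhanced. A later fit with factorization input quoted $28\%$ \cite{MNS}. These fits, and the CP sum rules of \cite{MNS2}, keep the penguins SU(3)$_F$ symmetric. Breaking in the penguins was extracted in \cite{Schacht} as $(173^{+85}_{-74})\%$, assuming strong phases of order one. Isospin alone fixes the $D\to\pi\pi$ penguin over tree ratio once the $\pi^0\pi^0$ asymmetry is known \cite{GGS}. A recent rescattering model predicts that asymmetry \cite{BS}.

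Here we replace the fit by inequalities, which we show to be optimal. They allow for breaking of any order in both the CKM-leading and the CKM-subleading amplitudes, and they assume nothing about the penguin phase.

\section{SU(3)$_F$ approach beyond linear breaking}

We write the singly Cabibbo suppressed amplitudes as
\begin{equation}
\mathcal A(d)=\Sigma\,a_d+\Delta\,b_d\,,\qquad
\Sigma=\tfrac12(V_{cs}^*V_{us}-V_{cd}^*V_{ud})\,,\qquad
\Delta=\tfrac12(V_{cs}^*V_{us}+V_{cd}^*V_{ud})\,.
\end{equation}
The Cabibbo-favored (CF) and doubly Cabibbo suppressed (DCS) ones are $V_{cs}^*V_{ud}\,a_d$ and $V_{cd}^*V_{us}\,a_d$. Phases and normalization follow \cite{HJS12}, so that $\mathcal B=\tau_D\,|\vec p\,|\,|\mathcal A|^2/(8\pi m_D^2)$. Throughout we take isospin to be exact, neglect electroweak penguins, and work to leading order in $\Delta/\Sigma$. The rates then measure $|a_d|$, and
\begin{equation}
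x_d\equiv\acp(d)/|\kappa|=-\im(b_d/a_d)\,,\qquad
\kappa=-2\im(\Delta/\Sigma)=-6.45\cdot10^{-4}\,.
\end{equation}

Table~\ref{tab:amp} defines sixteen amplitudes $u_i,v_i,s_i,p_i,q_i$. In the SU(3)$_F$ limit all amplitudes with the same letter coincide, and their common values are restricted only by $u+v=p+q=s$. The seventeenth amplitude, $a(D^0\to K^0\bar K^0)$, vanishes in this limit.

With linear breaking, the seventeen amplitudes span a space of dimension eleven \cite{HJS12,MNS}. This space is therefore characterized by the six sum rules of \cite{GR}, which can be read off Table~III of \cite{MNS}:
\begin{align}
u_2+v_1&=s_1\,, & u_3+v_2&=s_2\,, & u_4+v_3&=p_3+q_3\,, \label{eq:iso}\\
u_1+u_2&=u_3+u_4\,, & p_1+p_2+q_2+q_3&=s_2+s_3\,, & p_2+q_1+p_3+q_3&=s_1+s_3\,. \label{eq:lin}
\end{align}
Eqs.~(\ref{eq:iso}) follow from isospin and hold to all orders. Eqs.~(\ref{eq:lin}) are broken at second order. The $K^0\bar K^0$ amplitude enters neither, so its rate can always be matched.

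We use three measures of the breaking,
\begin{align}
\delta'_X&=\min_{a^{(0)}}\max_d\left|\frac{a_d-a_d^{(0)}}{a_d}\right|, &
\delta_2&=\min_{a^{(1)}}\max_d\left|\frac{a_d-a_d^{(1)}}{a_d}\right|, &
\epsilon_b&=\left|\frac{b_K-b_\pi}{b_K+b_\pi}\right|. \label{eq:measures}
\end{align}
Here $d$ runs over the sixteen modes, $a^{(0)}$ over the symmetric amplitudes, and $a^{(1)}$ over the solutions of Eqs.~(\ref{eq:iso}) and (\ref{eq:lin}). The amplitudes $b_K$ and $b_\pi$ belong to $D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$, and they are equal in the $U$-spin limit.

The first measure is that of \cite{HJS12,HJS13}, minimized over the ambiguous split into a symmetric and a breaking part. Lower bounds on it thus hold for every choice of the split. The second is the size of the terms beyond linear order, and the third is the breaking in the penguins. The ansatz of \cite{HJS12,HJS13} corresponds to $\delta_2=\epsilon_b=0$. We make no statement on measures built from individual reduced matrix elements or topologies, which depend on the basis.

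\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\hline\hline
Amplitude & $10^3\,\mathcal B$ & Modulus & Solution I & Solution II\\\hline
$u_1=a(D^0\to K^+K^-)$ & $4.070(60)$ & $1.453$ & $1.397-0.400i$ & $1.453$\\
$u_2=-a(D^0\to\pi^+\pi^-)$ & $1.451(24)$ & $0.804$ & $0.697+0.400i$ & $0.804$\\
$u_3=a(D^0\to K^-\pi^+)$ & $39.36(30)$ & $1$ & $0.996-0.091i$ & $0.996-0.091i$\\
$u_4=a(D^0\to K^+\pi^-)$ & $0.1359(25)$ & $1.102$ & $1.098+0.091i$ & $1.098+0.091i$\\
$v_1=-\sqrt2\,a(D^0\to\pi^0\pi^0)$ & $0.825(25)$ & $0.857$ & $-0.818+0.253i$ & $-0.584+0.626i$\\
$v_2=\sqrt2\,a(D^0\to\bar K^0\pi^0)$ & $\dagger$ & & $-0.856+0.624i$ & $-0.857+0.623i$\\
$v_3=\sqrt2\,a(D^0\to K^0\pi^0)$ & $\dagger$ & & $-0.957+0.697i$ & $-1.016+0.616i$\\
$s_1=-\sqrt2\,a(D^+\to\pi^0\pi^+)$ & $1.243(33)$ & $0.664$ & $-0.121+0.652i$ & $0.219+0.626i$\\
$s_2=a(D^+\to\bar K^0\pi^+)$ & $\dagger$ & & $0.139+0.532i$ & $0.139+0.532i$\\
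$s_3=a(D_s\to K^0K^+)$ & $\dagger$ & & $0.395+0.554i$ & $0.216+0.645i$\\
$p_1=a(D^+\to\bar K^0K^+)$ & $6.13(16)$ & $1.126$ & $1.106-0.210i$ & $1.067+0.359i$\\
$p_2=-a(D_s\to K^0\pi^+)$ & $2.44(8)$ & $0.999$ & $0.914+0.402i$ & $0.992+0.113i$\\
$p_3=\sqrt2\,a(D^+\to K^+\pi^0)$ & $0.154(13)$ & $1.046$ & $0.965+0.405i$ & $1.003+0.298i$\\
$q_1=-\sqrt2\,a(D_s\to K^+\pi^0)$ & $0.750(50)$ & $0.782$ & $-0.782+0.017i$ & $-0.639+0.452i$\\
$q_2=a(D_s\to\bar K^0K^+)$ & $\dagger$ & & $-0.662+0.511i$ & $-0.783+0.297i$\\
$q_3=a(D^+\to K^0\pi^+)$ & $\dagger$ & & $-0.824+0.383i$ & $-0.921+0.409i$\\\hline
$u$ & & & $0.946+0.115i$ & $1.035$\\
$s$ & & & $0.14+0.53i$ & $0.23+0.57i$\\
$q$ & & & $-0.78+0.33i$ & $-0.78+0.37i$\\\hline\hline
\end{tabular}
\caption{Data and extremal amplitudes in units of $|u_3|$. The last three rows give the symmetric point $a^{(0)}$. Branching ratios are the 2026 PDG averages as listed in \cite{BS}. For $p_1$ we double the weighted mean of the $K_S$ and $K_L$ modes, and for $p_2$ we double the $K_S$ mode. Masses and lifetimes are from \cite{PDG}, and $t=\tan\theta_C=0.2309$. $^\dagger$See Eq.~(\ref{eq:KSKL}).}
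\label{tab:amp}
\end{table}

\section{Extraction of SU(3)$_F$ breaking from present data}

Define the observables
\begin{equation}
N=|u_1|+|u_2|\,,\qquad M=|u_3|+|u_4|\,,\qquad W=|u_3+u_4|\,,\qquad \rho=\frac{|u_1|-|u_2|}{N}\,.
\end{equation}
Besides rates, $W$ involves the measured phase $\delta_{K\pi}=\arg(u_4/u_3)$. Every set of amplitudes obeys
\begin{equation}
\delta'_X\ge\rho\,,\qquad
\delta_X'^{\,2}\ \ge\ 1+\rho^2-\left(\frac{W+\delta_2\,(N+M)}{N}\right)^2. \label{eq:main1}
\end{equation}

To see this, let $u$ be the symmetric value at the minimum in Eq.~(\ref{eq:measures}). Then
\begin{equation}
\rho N\le|u_1-u_2|\le|u_1-u|+|u_2-u|\le\delta'_XN\,. \label{eq:tri}
\end{equation}
Since $a^{(1)}$ satisfies the first of Eqs.~(\ref{eq:lin}), we have $|u_1+u_2-u_3-u_4|\le\delta_2(N+M)$, and hence $|u_1+u_2|\le W+\delta_2(N+M)$. Inserting both estimates into the identity
\begin{equation}
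|u_1-u_2|^2+|u_1+u_2|^2=N^2(1+\rho^2)
\end{equation}
gives Eq.~(\ref{eq:main1}). We also note that the phase $\phi=\arg(u_1/u_2)$ satisfies
\begin{equation}
|u_1-u_2|^2/N^2=\rho^2+(1-\rho^2)\sin^2(\phi/2)\,. \label{eq:phi}
\end{equation}

We use Table~\ref{tab:amp} and $|\delta_{K\pi}|=(10.0\pm4.2)^\circ$ \cite{LHCb21}, in the convention where this phase vanishes in the $U$-spin limit. Its sign is immaterial, as it is reversed by conjugating all amplitudes. Errors are propagated linearly and taken as uncorrelated. We find $N=2.256$, $M=2.102$, $W=2.094$ and $\rho=0.288\pm0.005$. The two ends of the curve in Eq.~(\ref{eq:main1}) are
\begin{align}
\delta_2=0:&\qquad \delta'_X\ge0.471\pm0.016\,,\qquad |\phi|=(46\pm3)^\circ\,, \label{eq:end1}\\
\delta'_X=\rho:&\qquad \delta_2\ge\frac{N-W}{N+M}=0.037\pm0.004\,. \label{eq:end2}
\end{align}
For any value of $\delta_{K\pi}$, linear breaking with $\delta'_X\le0.30$ would need $2|u_1|^2+2|u_2|^2-0.09N^2-M^2\le0$. The data give $0.64\pm0.08$. Linear breaking of nominal size is thus excluded at about $8\sigma$.

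It remains to show that the other twelve modes do not raise these bounds. Six of their amplitudes are measured only through $\mathcal B(K_{S,L})\propto\frac12|a_{\rm CF}\pm t^2a_{\rm DCS}|^2$. The central values, with $10^3\,\mathcal B$ in parentheses, give
\begin{equation}
\begin{aligned}
D^0&\to K_{S,L}\pi^0\ (12.39,\ 9.76): & |v_2|^2+t^4|v_3|^2&=1.126\,, & \re v_3v_2^*&=1.254\,,\\
D^+&\to K_{S,L}\pi^+\ (15.54,\ 14.60): & |s_2|^2+t^4|q_3|^2&=0.305\,, & \re q_3s_2^*&=0.089\,,\\
D_s&\to K_{S,L}K^+\ (15.00,\ 14.90): & |q_2|^2+t^4|s_3|^2&=0.702\,, & \re s_3q_2^*&=0.022\,.
\end{aligned}\label{eq:KSKL}
\end{equation}
Table~\ref{tab:amp} lists two solutions. Up to rounding, both reproduce all moduli, $\delta_{K\pi}$ and Eq.~(\ref{eq:KSKL}), as can be checked by substitution. They are constructed as follows. We take $u_1+u_2$ parallel to $u_3+u_4$ and complete the isospin relations. At $|s_3|=0.68$ we then rotate $q_2$ until the two triangles defined by the last two of Eqs.~(\ref{eq:lin}) share the side $p_2$. The choice $u=(|u_2|u_1+|u_1|u_2)/N$ saturates the last two inequalities in Eq.~(\ref{eq:tri}).

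Solution~I obeys all six sum rules, so it has $\delta_2=0$. The amplitudes $u_1$ and $u_2$ deviate from the symmetric point by $0.471$, and all others by less than $0.44$. This attains Eq.~(\ref{eq:end1}).

Solution~II has $\phi=0$ and obeys every sum rule except the first of Eqs.~(\ref{eq:lin}). Here $u_1$ and $u_2$ deviate by $\rho$, and all others by at most $0.27$. With $\eta=(N-W)/(N+M)$, the shifts
\begin{equation}
u_{1,2}\to u_{1,2}-\eta|u_{1,2}|\,,\quad
u_{3,4}\to u_{3,4}+\eta|u_{3,4}|\,,\quad
v_1\to v_1+\eta|u_2|\,,\quad
v_{2,3}\to v_{2,3}-\eta|u_{3,4}|
\end{equation}
restore all six sum rules. No relative shift exceeds $\eta$, because $|v_1|>|u_2|$, $|v_2|>|u_3|$ and $|v_3|>|u_4|$. This attains Eq.~(\ref{eq:end2}).

Eqs.~(\ref{eq:end1}) and (\ref{eq:end2}) are therefore the global minima for the full system at the central values. As $\delta_2\approx\rho^2/2$, the data are compatible with a well-behaved expansion, provided that it is not cut off after the linear term.

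The closest precedent for Eq.~(\ref{eq:end1}) is the first-order $U$-spin fit of four modes in \cite{FNS}, which needed $50$--$60\%$ breaking and a large strong phase. Second-order effects in these modes were studied in \cite{Gronau,GS,GGPS}. What is added here is the trade-off in Eq.~(\ref{eq:main1}) and the optimality of its ends among all $D\to PP$ amplitudes.

\section{Extraction of penguins from present data}

\subsection{The allowed region}

We assume only that
\begin{equation}
|u_1-u_2|\le\delta\,N\,,\qquad \epsilon_b\le\epsilon\,, \label{eq:hyp}
\end{equation}
for given $\rho\le\delta\le\sqrt{(1+\rho^2)/2}$ and $0\le\epsilon<1$. The first condition follows from $\delta'_X\le\delta$. By Eq.~(\ref{eq:phi}) it is equivalent to $|\phi|\le\phi_m$, where
\begin{equation}
\sin^2\frac{\phi_m}{2}=\frac{\delta^2-\rho^2}{1-\rho^2}\,,\qquad \phi_m\le\frac\pi2\,.
\end{equation}
The second condition states that $w=b_K/b_\pi$ lies in the disc
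\begin{equation}
|w-c|\le R\,,\qquad c=\frac{1+\epsilon^2}{1-\epsilon^2}\,,\qquad R=\frac{2\epsilon}{1-\epsilon^2}\,.
\end{equation}
From the rates we need
\begin{equation}
k=\frac{|u_2|}{|u_1|}=0.553\,,\qquad m=\frac{|v_1|}{|u_2|}=1.066\,,\qquad
\cos\omega=\frac{|u_2|^2+|v_1|^2-|s_1|^2}{2|u_2||v_1|}=0.682\,,
\end{equation}
with $0<\omega<\pi$.

Let $x_K$, $x_\pi$ and $x_0$ belong to $D^0\to K^+K^-$, $\pi^+\pi^-$ and $\pi^0\pi^0$. Conjugating all $a_d$ and $b_d$ reverses the three signs, so we may take $x_\pi\ge0$. Define
\begin{equation}
H=\frac{|m\,x_0-x_\pi\cos\omega|}{\sin\omega}\,,\qquad
\Lambda e^{i\theta}=1+H+ix_\pi\,. \label{eq:H}
\end{equation}
Our main result is the following. \emph{Isospin-symmetric amplitudes for these three decays and $D^+\to\pi^0\pi^+$, with the given rates and asymmetries and subject to Eq.~(\ref{eq:hyp}), exist if and only if}
\begin{equation}
\Lambda\big[c\sin(\theta-\phi_m)-R\big]\ \le\ -\frac{x_K}{k}\ \le\
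\Lambda\Big[c\,\sin\!\big(\min\{\theta+\phi_m,\tfrac\pi2\}\big)+R\Big]. \label{eq:main2}
\end{equation}
In the symmetric limit, $k=c=1$ and $R=\phi_m=0$, this collapses to the $U$-spin relation $x_K+x_\pi=0$. The proof has three steps.

\emph{Step 1: isospin.} This step is the construction of \cite{GGS}. Put $\xi=b_\pi/u_2=1+z$, so that $\im z=x_\pi$. The combination $a+b$ is twice the matrix element of the $c\to s\bar su$ and QCD penguin operators, and it is pure $\Delta I=1/2$. For $\pi^+\pi^-$ it equals $zu_2$, so $r\equiv|z|$ is the penguin over tree ratio $r^{+-}$ of \cite{GGS}. Since $a+b$ vanishes for $\pi^0\pi^+$, isospin makes it equal to $-zu_2/\sqrt2$ for $\pi^0\pi^0$. The first of Eqs.~(\ref{eq:iso}) gives $v_1/u_2=-m\,e^{\mp i\omega}$, where either sign is possible. Hence
\begin{equation}
x_0=-\im\frac{zu_2}{v_1}=\frac{x_\pi\cos\omega\pm\re z\,\sin\omega}{m}\,. \label{eq:x0}
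\end{equation}
The $\pi\pi$ data therefore allow exactly the two values $\xi=1\pm H+ix_\pi$, and $r^2=H^2+x_\pi^2$.

\emph{Step 2: $U$-spin at fixed $\xi$.} From $b_K/u_1=k\,w\,e^{-i\phi}\xi$ we obtain
\begin{equation}
-x_K/k=\im\big(w\,e^{-i\phi}\xi\big)\,. \label{eq:xK}
\end{equation}
The pair $(w,\phi)$ ranges over a compact connected set, so the right-hand side fills a closed interval. The replacement $(\xi,w,\phi)\to(-\xi^*,w^*,-\phi)$ leaves Eq.~(\ref{eq:xK}) unchanged. The interval thus depends on $\re\xi$ only through $h=|\re\xi|$. At fixed $\phi$ the disc contributes $c\,\im(e^{-i\phi}\xi)\pm R|\xi|$. Using $0\le\phi_m\le\pi/2$ and $h,x_\pi\ge0$, the end points are
\begin{align}
L_-(h)&=c\,(x_\pi\cos\phi_m-h\sin\phi_m)-R\sqrt{h^2+x_\pi^2}\,,\\
L_+(h)&=c\max_{0\le\phi\le\phi_m}(x_\pi\cos\phi+h\sin\phi)+R\sqrt{h^2+x_\pi^2}\,.
\end{align}
This includes the case $\xi=0$, where Eq.~(\ref{eq:hyp}) forces $b_K=0$.

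\emph{Step 3: the two branches.} $L_-$ does not increase with $h$ and $L_+$ does not decrease, so the intervals are nested. Since $|1-H|\le1+H$, the union over both values of $\xi$ is $[L_-(1+H),L_+(1+H)]$, which is Eq.~(\ref{eq:main2}). Conversely, take any point of this interval. Choose $\re z=H$, the sign in Eq.~(\ref{eq:x0}) that reproduces $x_0$, and a pair $(w,\phi)$ that solves Eq.~(\ref{eq:xK}). These define amplitudes with all the required properties, which completes the proof.

New physics in the SU(3)$_F$ triplet only adds a $\Delta I=1/2$, $\Delta U=0$ term to $b_d$. Eq.~(\ref{eq:main2}) therefore applies to such models as well.

\subsection{Size of the penguins}

Eq.~(\ref{eq:data}) gives $x_K=1.19\pm0.88$ and $x_\pi=3.60\pm0.95$. For $x_K\ge0$ and $x_\pi>0$ the upper inequality in Eq.~(\ref{eq:main2}) is automatic. Let $g=x_K/(kx_\pi)$, whose central value is $0.600$, and write $g+c\,e^{i\phi_m}=De^{i\theta_0}$. With $\Lambda=x_\pi/\sin\theta$ the lower inequality becomes $D\sin(\theta-\theta_0)\le R$. Because $R<c\le D$ and $|\theta-\theta_0|\le\pi/2$, this is equivalent to
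\begin{equation}
\theta\le\theta_{\max}=\theta_0+\arcsin(R/D)\,,
\qquad\text{that is,}\qquad
H\ge H_{\min}=\max\{0,\ x_\pi\cot\theta_{\max}-1\}\,.
\end{equation}
We obtain the bounds
\begin{equation}
r\ge\sqrt{x_\pi^2+H_{\min}^2}\,,\qquad
|m\,x_0-x_\pi\cos\omega|\ge H_{\min}\sin\omega\,. \label{eq:window}
\end{equation}
Both are optimal under Eq.~(\ref{eq:hyp}), since Eq.~(\ref{eq:main2}) is also sufficient. The first improves on the isospin bound $r\ge x_\pi$. The second removes a window of values of the $\pi^0\pi^0$ asymmetry.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
$\delta$ & $\epsilon$ & $\phi_m$ & Minimal $r$ & Forbidden $\acp(D^0\to\pi^0\pi^0)$ in \%\\\hline
$0.30$ & $0$ & $10^\circ$ & $31.5$ & $(-1.24,\ 1.53)$\\
$0.30$ & $0.15$ & $10^\circ$ & $11.2$ & $(-0.32,\ 0.62)$\\
$0.30$ & $0.30$ & $10^\circ$ & $6.7$ & $(-0.10,\ 0.40)$\\
$0.40$ & $0.40$ & $34^\circ$ & $4.0$ & $(0.08,\ 0.22)$\\
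$0.50$ & $0.50$ & $51^\circ$ & $3.6$ & none\\\hline\hline
\end{tabular}
\caption{The bounds of Eq.~(\ref{eq:window}) at the central values of the data.}
\label{tab:pen}
\end{table}

Numerical values are given in Table~\ref{tab:pen}. Breaking of $50\%$ in both sectors accommodates Eq.~(\ref{eq:data}) with the smallest penguin that isospin permits. Breaking of $30\%$ does so too, but it nearly doubles the required penguin. These numbers inherit the large errors of Eq.~(\ref{eq:data}). For $\delta=\epsilon=0.3$ the minimal ratio is $6.7\pm3.0$, and the data violate Eq.~(\ref{eq:main2}) at $H=0$ by only $1.8\sigma$. The window is thus not yet established.

The enhancement itself is more significant. For any $\alpha\ge0$, Eq.~(\ref{eq:xK}) gives
\begin{align}
x_\pi-\alpha x_K&=\im\big[(1+\alpha k\,w\,e^{-i\phi})(1+z)\big]\nonumber\\
&\le\alpha k\,(c\sin\phi_m+R)+r\,\big[1+\alpha k\,(c+R)\big]\,.
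\end{align}
For $\alpha=0.7$ the left-hand side is measured as $2.76\pm0.50$, including the correlation. For $\delta=\epsilon=0.3$ the right-hand side is $0.337+1.719\,r$. Consequently
\begin{equation}
r\ge1.41\pm0.29\,.
\end{equation}
The naive value $r=0.1$ then has $\Delta\chi^2>20$, nominally $4.5\sigma$, whereas isospin alone gives $3.7\sigma$ \cite{GGS}. None of these bounds uses the asymmetries of $D^0\to K_SK_S$, $D_s\to K_S\pi^+$ and $D_s\to K^+\pi^0$, which helped to drive the fit of \cite{HJS13}.

In the ansatz of \cite{HJS13} the penguin can be solved for. There $w=1$, and $|\phi|$ is fixed by Eq.~(\ref{eq:end1}), so Eq.~(\ref{eq:xK}) yields
\begin{equation}
\re\xi=\frac{x_K/k+x_\pi\cos\phi}{\sin\phi}=\pm(6.5\pm3.1)\,,\qquad \im\xi=3.6\pm0.9\,.
\end{equation}
This result should be read with care. The phase of $46^\circ$ is imposed by the truncation, and Solution~II shows that second-order terms of $3.7\%$ can remove it entirely. Eq.~(\ref{eq:main2}) is free of this problem.

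\section{Future data}

Belle~II finds a time-integrated $D^0\to\pi^0\pi^0$ asymmetry of $(0.30\pm0.72\pm0.20)\%$ \cite{BelleII}, which does not yet resolve the window. The projected uncertainties are $0.09\%$ for this mode and $0.007\%$ for $\pi^+\pi^-$ \cite{GGS}. The window for $\delta=\epsilon=0.3$ would then be $5.6$ standard deviations wide.

The three asymmetries together will bound the breaking in the penguins with no assumption on their phase. Let $y=x_K/k\ge0$ and $A=\Lambda\sin(\theta-\phi_m)$. Multiplied by $1-\epsilon^2$, the lower inequality in Eq.~(\ref{eq:main2}) reads
\begin{equation}
(A-y)\,\epsilon^2-2\Lambda\,\epsilon+(A+y)\le0\,.
\end{equation}
If $A+y>0$, the left-hand side is positive at $\epsilon=0$ and not positive at $\epsilon=1$. Its first zero gives the optimal bound
\begin{equation}
\epsilon_b\ \ge\ \frac{A+y}{\Lambda+\sqrt{\Lambda^2-A^2+y^2}}\,. \label{eq:eps}
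\end{equation}
As a scenario, we keep the central values of Eq.~(\ref{eq:data}) and take $\delta=0.3$. A vanishing $\pi^0\pi^0$ asymmetry would then imply $\epsilon_b\ge0.45$. A value of $+0.15\%$ would imply $\epsilon_b\ge0.86$. Either result would signal breaking beyond nominal size, or new physics outside the triplet.

\section{Conclusion}

The minimal SU(3)$_F$ breaking in $D\to PP$ decays and the minimal $D^0\to\pi^+\pi^-$ penguin follow from closed formulas. With present data, $30\%$ breaking is viable only if second-order terms are included. The penguin enhancement found in \cite{HJS12,HJS13} persists when such terms, and breaking in the penguins, are allowed. Symmetry alone does not tell whether QCD can produce this enhancement, so the validity of the SM remains open.

The following points can guide further analyses and measurements:
\begin{itemize}
\item A strictly linear fit has $\delta'_X\ge47\%$ and a phase of $46^\circ$ between $u_1$ and $u_2$. Predictions of CP asymmetries from such fits inherit this phase.
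\item A large violation of $\acp(K^+K^-)+\acp(\pi^+\pi^-)=0$ is not by itself a sign of new physics. For any $\epsilon>0$ or $\phi_m>0$, the interval in Eq.~(\ref{eq:main2}) grows without limit with the penguin.
\item The test that is independent of the penguin size is Eq.~(\ref{eq:main2}), which needs $\acp(D^0\to\pi^0\pi^0)$. Under Eq.~(\ref{eq:hyp}), no stronger test of these three asymmetries exists.
\item If the central values of Eq.~(\ref{eq:data}) persist, $30\%$ breaking requires $r\ge6.7$ and a $\pi^0\pi^0$ asymmetry below $-0.10\%$ or above $0.40\%$.
\end{itemize}

\end{document}
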